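# A random vector whose sums have constrained entropy is nearly log-concave

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relative entropy of a random vector from Gaussianity equals the largest gain in entropy obtainable from a weighted sum of independent copies, with weights normalized in $\ell^2$. We show that, up to a constant per coordinate, its relative entropy from log-concavity lies between the corresponding gains for $\ell^1$ and $\ell^p$, for any $p>1$. This holds in every dimension and for every density of finite entropy. The upper bound fails at $p=1$. The result follows from an entropic form of Pisier's regular $M$-position that needs no convexity. As applications, every stable law of index greater than one is shown to have bounded relative entropy per coordinate from a log-concave law, and a reverse entropy power inequality is obtained for stable laws of every index.

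## I. Introduction

Let $X$ be a random vector in $\mathbb R^n$ with density $f$ and finite entropy $h(X)=-\int f\log f$. A density is log-concave if it has the form $e^{-V}$ with $V$ convex. Bobkov and Madiman [5] showed that log-concavity, and weaker convexity conditions, confine the entropy per coordinate to a narrow range. Our purpose is to prove a converse, in which constraints on entropy force convexity.

To motivate the formulation, let $X_1,X_2,\dots$ be independent copies of $X$, and for $0<p\le2$ put
$$
\delta_p(X)=\sup\Big\{h\Big(\sum_{i=1}^m a_iX_i\Big)-h(X):\ m\ge1,\ \sum_{i=1}^m|a_i|^p=1\Big\}.
$$
This quantity is affine invariant and non-decreasing in $p$. If $X$ has finite variance, the entropic central limit theorem [3] shows that $\delta_2(X)$ equals $D(X)$, the relative entropy of $X$ from the nearest Gaussian.

It was shown in [5] that the hyperplane conjecture is equivalent to the bound $D(X)\le Cn$ for log-concave $X$. The conjecture was proved by Klartag and Lehec [20], using a bound of Guan, and a proof with the sharp constant appears in [24]. Thus log-concavity forces the entropy of sums to grow slowly. For the opposite direction, define
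$$
D_{\rm lc}(X)=\inf\{D(f\|g):\ g\text{ a log-concave density on }\mathbb R^n\}.
$$

**Theorem I.1.** *Let $1<p\le2$. Every random vector $X$ in $\mathbb R^n$ with finite entropy satisfies*
$$
\delta_1(X)-n\log4\ \le\ D_{\rm lc}(X)\ \le\ \delta_p(X)+C_p\,n,
$$
*where $C_p$ depends only on $p$.*

The lower bound is an easy variant of an observation of Cover and Zhang [10]. The content is the upper bound, which produces a convex function from information about independent sums alone. It is false for $p=1$. Indeed, a Cauchy variable has $\delta_1=0$, while $D_{\rm lc}=\infty$ because it has no first moment. The theorem is an entropic counterpart of Kalton's theorem [19] that a quasi-Banach space of type $p>1$ is locally convex.

Theorem I.1 follows from a comparison with a Gaussian vector. Up to an arbitrarily small loss in the exponent, this comparison characterizes the condition $\delta_p(X)=O(n)$.

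**Theorem I.2.** *Let $0<q<p\le2$, and let $X$ have finite entropy and $\delta_p(X)<\infty$. There is a non-degenerate Gaussian vector $N$, independent of $X$, such that*
$$
I(X;\,rX+N)\le n\,r^q\qquad(0<r\le1)\tag{1}
$$
*and*
$$
h(N)\le h(X)+\delta_p(X)+C_{p,q}\,n .\tag{2}
$$
*Conversely, every Gaussian $N$ satisfying (1) has $h(N)\ge h(X)+\delta_q(X)-n$.*

The vector $N$ plays the part of Milman's ellipsoid [23], and (1) that of Pisier's regular covering estimates [27]. Those theorems concern convex bodies. Milman's theorem was extended to $p$-convex bodies in [4], and, in entropic form, to log-concave and certain convex measures in [6]. Theorem I.2 makes no assumption on the shape of the density.

The question of how to treat stable laws was raised in [5], where it was conjectured that strictly stable measures on Hilbert space are convex. That statement is false (Remark VII.2), but the following approximate version holds.

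**Corollary I.3.** *If $X$ has a non-degenerate $\alpha$-stable law on $\mathbb R^n$ with $1<\alpha\le2$, then $D_{\rm lc}(X)\le C_\alpha n$, whatever its spectral measure.*

The paper is organized as follows. Section II collects standard facts and proves the easy halves of both theorems. Section III proves an inequality for convex functions of a Gaussian vector. Section IV uses it to obtain the Gaussian comparison for symmetric stable laws, and Section V reduces the general case to that one. Theorem I.1 is completed in Section VI. Applications and discussion are in Sections VII and VIII, and the Appendix contains a moment estimate.

## II. Entropy of sums and the Gaussian channel

Throughout, $G$ is a standard Gaussian vector and $\gamma$ is its law. We write $|\cdot|$ for Euclidean and Hilbert–Schmidt norms, and $\|\cdot\|$ for the operator norm. Symmetric matrices are compared in the positive semidefinite order.

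If $h(X)$ is finite and $W$ is independent of $X$, then
$$
h(X+W)=h(X)+I(W;X+W).\tag{3}
$$
Thus $h(X+W)$ is well defined in $(-\infty,\infty]$. It is lower semicontinuous under weak convergence of $W$, because mutual information is. For independent $N,W_1,\dots,W_m$ with $h(N)$ finite, submodularity [22] gives
$$
h\Big(N+\sum_i W_i\Big)-h(N)\le\sum_i\big[h(N+W_i)-h(N)\big].\tag{4}
$$

Suppose that $\mathbf E|Z|^\beta<\infty$ for some $\beta>0$, and that $G$ is independent of $Z$. Then
$$
\lim_{r\to0}h(rZ+G)=h(G),\qquad \lim_{r\to\infty}h(Z+G/r)=h(Z),\tag{5}
$$
the latter provided $h(Z)$ is finite. In each case one inequality follows from (3). For the other, write $h(W)=\mathbf E|W|^\beta+c-D(W\|w)$ with $w\propto e^{-|x|^\beta}$, and use lower semicontinuity of relative entropy.

For a positive definite matrix $S$, put
$$
\mathcal I(S)=I(Z;S^{1/2}Z+G),\qquad \Sigma_S=\operatorname{Cov}(Z\mid S^{1/2}Z+G).
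$$
The I-MMSE formulas [17], [25], [26] state that
$$
\nabla\mathcal I(S)=\tfrac12\,\mathbf E\Sigma_S,\qquad \frac{d}{dt}\mathbf E\Sigma_{t\,\mathrm{Id}}=-\mathbf E\Sigma_{t\,\mathrm{Id}}^2 .\tag{6}
$$
We need the second formula only for almost every $t>0$, the function differentiated being locally Lipschitz.

No further moments are required for (6). An observation with precision $S>t_0\mathrm{Id}$ is equivalent to two conditionally independent observations with precisions $t_0\mathrm{Id}$ and $S-t_0\mathrm{Id}$. Given the first, $Z$ has Gaussian tails, so (6) applies conditionally. One may then average, since the centered posterior moments are bounded in terms of moments of the noise.

*Proof of the converse in Theorem I.2.* If $\sum|a_i|^q=1$, then (4), (1) and the symmetry of $N$ about its mean give
$$
h\Big(\sum a_iX_i\Big)\le h\Big(N+\sum a_iX_i\Big)\le h(N)+n.\qquad\square
$$

*Proof of the lower bound in Theorem I.1.* Let $g=e^{-V}$ be log-concave with $D(f\|g)=\mathbf EV(X)-h(X)$ finite. Since $V$ grows at least linearly, $X$ has a mean. Given $\sum|a_i|=1$, put
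$$
U_\pm=\sum a_i^\pm X_i+\Big(1-\sum a_i^\pm\Big)\mathbf EX .
$$
By convexity, $\mathbf EV(U_\pm)\le\mathbf EV(X)$. Colesanti's inequality [9] states that $\tilde g(z)=\sup\{\sqrt{g(x)g(y)}:x-y=2z\}$ has integral at most $2^n$. Hence $W=(U_+-U_-)/2$ satisfies
$$
h(W)\le-\mathbf E\log\tilde g(W)+n\log2\le\mathbf EV(X)+n\log2 .
$$
Finally, $\sum a_iX_i$ is a translate of $2W$. $\square$

## III. Convex functions of a Gaussian vector

The proposition below improves the Gaussian Poincaré inequality for a convex function whose Hessian is small on average in every direction. It is in the spirit of Talagrand's $L^1$–$L^2$ inequality [30] and of the convex influences studied in [11].

**Proposition III.1.** *Let $\Psi\in W^{2,2}(\gamma)$ be convex, with $\mathbf E\nabla\Psi(G)=0$, and put $Q=\mathbf E\nabla^2\Psi(G)$. Suppose that, for an integer $d\ge2$,*
$$
\mathbf E(\nabla^2\Psi(G))^2\le Q\le(12d)^{-4d}\,\mathrm{Id}.
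$$
*Then $\mathbf E|\nabla\Psi(G)|^2\le\frac5d\operatorname{tr}Q$.*

For $\varphi\in L^2(\gamma)$, let $T_j=T_j(\varphi)$ be its $j$-th Hermite coefficient. This is the symmetric tensor $\mathbf E\nabla^j\varphi(G)$, understood by integration by parts. For $j\geq1$ we view $T_j$ as an $n\times n^{j-1}$ matrix, and write $T_j[\xi]$ for its contraction with a vector $\xi$. Parseval's identity gives $\mathbf E\varphi^2=\sum_j|T_j|^2/j!$ and, for $\varphi\in W^{2,2}(\gamma)$,
$$
\mathbf E\,\nabla\varphi\nabla\varphi^{\mathsf T}=\sum_{j\ge1}\frac{T_jT_j^{\mathsf T}}{(j-1)!},\qquad
\mathbf E(\nabla^2\varphi)^2=\sum_{j\ge2}\frac{T_jT_j^{\mathsf T}}{(j-2)!}.\tag{7}
$$
For $\varphi\in L^2(\gamma)$ and a polynomial $P$, define
$$
\mathcal V(\varphi)=\sum_{j\ge2}\frac{|T_j(\varphi)|^2}{j!},\qquad M(P)=\sum_{j\ge2}12^{\,j-2}\,T_j(P)T_j(P)^{\mathsf T}.
$$

**Lemma III.2.** *For every convex $\Psi\in L^2(\gamma)$, every polynomial $P$ and every $\eta>0$,*
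$$
\mathcal V(\Psi)\le8\,\mathcal V(\Psi-P)+2\eta\operatorname{tr}T_2(\Psi)+32\,\eta^{-2}\operatorname{tr}M(P)^2 .\tag{8}
$$

The proof reveals $G$ a little at a time, as in Eldan's stochastic localization [15]. It always does so in the most influential directions, as in regularity lemmas for polynomials [12].

*Proof.* Both sides of (8) are continuous in $\Psi\in L^2(\gamma)$. Approximating $\Psi$ by a maximum of finitely many affine functions and mollifying, we may assume that it is smooth, with all derivatives of positive order bounded. Let $F(\Psi,P)$ be the left side of (8) minus the right side.

*Step 1: an infinitesimal observation.* Fix a matrix $B\ge0$. For small $s>0$, let $\xi\sim N(0,sB)$ and $L=(\mathrm{Id}-sB)^{1/2}$. To a smooth $\varphi$ with polynomially bounded derivatives, associate the random function $\varphi^s(x)=\varphi(\xi+Lx)$. Since $\xi+LG$ is standard Gaussian,
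$$
T_j(\varphi^s)=L^{\otimes j}(T_j+\Delta_j),\qquad\mathbf E\Delta_j=0,\qquad\Delta_j=T_{j+1}[\xi]+O(s),
$$
where the error bound holds in every moment.

We have $\mathcal V(\varphi)=\mathbf E\varphi^2-T_0^2-|T_1|^2$. On passing to $\varphi^s$, the expectation of $\mathbf E\varphi^2$ is unchanged. To first order, that of $T_0^2$ changes by $s\langle BT_1,T_1\rangle$, and that of $|T_1|^2$ by $s\operatorname{tr}(BT_2^2)-s\langle BT_1,T_1\rangle$. Therefore
$$
\begin{aligned}
\mathbf E\,\mathcal V(\varphi^s)&=\mathcal V(\varphi)-s\operatorname{tr}(BT_2^2)+o(s),\\
\mathbf E\operatorname{tr}T_2(\varphi^s)&=\operatorname{tr}T_2-s\operatorname{tr}(BT_2).
\end{aligned}\tag{9}
$$

For $\varphi=P$, form the block rows $T=(12^{(j-2)/2}T_j)_{j\ge2}$ and $\Delta=(12^{(j-2)/2}\Delta_j)_{j\ge2}$, so that $M=M(P)=TT^{\mathsf T}$. Since $L$ is a contraction,
$$
0\le M(P^s)\le L\widetilde ML,\qquad\widetilde M=(T+\Delta)(T+\Delta)^{\mathsf T}.
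$$
The symmetry of the tensors and the choice of weights give
$$
\mathbf E|\Delta|^2=\sum_{j\ge2}12^{j-2}\,\mathbf E|T_{j+1}[\xi]|^2+o(s)\le\frac s{12}\operatorname{tr}(BM)+o(s).
$$
In $\operatorname{tr}\widetilde M^2$, the terms linear in $\Delta$ have mean zero, and the quadratic terms are
$$
2\operatorname{tr}(M\Delta\Delta^{\mathsf T})+|T\Delta^{\mathsf T}+\Delta T^{\mathsf T}|^2\le6\|M\|\,|\Delta|^2 .
$$
The trace of the square is monotone on positive semidefinite matrices. It follows that
$$
\mathbf E\operatorname{tr}M(P^s)^2\le\operatorname{tr}M^2-2s\operatorname{tr}(BM^2)+\frac s2\|M\|\operatorname{tr}(BM)+o(s).\tag{10}
$$

*Step 2: the choice of directions.* Let $H=T_2(\Psi)\ge0$, and suppose that $b=\|H\|>0$. Put $\lambda=\|M\|$ and $R=T_2(\Psi-P)$. Choose unit vectors $u,v$ with $Hu=bu$ and $Mv=\lambda v$, and take $B=uu^{\mathsf T}+vv^{\mathsf T}$. Then
$$
\operatorname{tr}(BH^2)\le2b^2,\quad\operatorname{tr}(BH)\ge b,\quad\operatorname{tr}(BM^2)\ge\lambda^2,\quad\operatorname{tr}(BM)\le2\lambda .
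$$
By (9) and (10),
$$
\mathbf EF(\Psi^s,P^s)-F(\Psi,P)\ge s\big[-2b^2+8|Ru|^2+2\eta b+32\eta^{-2}\lambda^2\big]+o(s).
$$
The bracket is strictly positive. This is clear if $b<\eta$ or $|Ru|\ge b/2$. Otherwise $\sqrt\lambda\ge|T_2(P)u|\ge b/2$ and $b\ge\eta$, so $32\eta^{-2}\lambda^2\ge2b^2$.

*Step 3: a maximum principle.* Suppose that $F(\Psi,P)>0$. For $x\in\mathbb R^n$ and $\|A\|\le1$, consider
$$
F\big(\Psi(x+A\,\cdot),\,P(x+A\,\cdot)\big)-\kappa\,(|x|^2+|A|^2).
$$
The first term is continuous. By the Poincaré inequality, it is at most the squared Lipschitz constant of $\Psi$. For small $\kappa>0$, the expression therefore attains a positive maximum.

At a maximizer, $\Psi(x+A\,\cdot)$ is not affine, since $F\le0$ for affine functions. By convexity, its mean Hessian is nonzero, and Step 2 applies. That step replaces $(x,A)$ by $(x+A\xi,AL)$. It preserves the expectation of $|x|^2+|A|^2$ and, for small $s$, strictly increases that of $F$. This contradicts maximality. $\square$

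*Proof of Proposition III.1.* Put $k=\operatorname{tr}Q$ and $w_j=|T_j(\Psi)|^2/j!$. By (7), $\sum_j j(j-1)w_j\le k$. Let $P$ be the Hermite expansion of $\Psi$ up to degree $d$. Then $\mathcal V(\Psi-P)\le k/d^2$. Again by (7), $M(P)\le(12d)^dQ$, so $\operatorname{tr}M(P)^2\le(12d)^{-2d}k$. Lemma III.2 with $\eta=d^{-2}$ gives
$$
\mathcal V(\Psi)\le\big(10d^{-2}+32d^4(12d)^{-2d}\big)k\le11k/d^2 .
$$
As $w_1=0$, the Cauchy–Schwarz inequality yields
$$
\mathbf E|\nabla\Psi|^2=\sum_{j\ge2}jw_j\le\Big(\mathcal V(\Psi)\sum_{j\ge2}j^2w_j\Big)^{1/2}\le\frac{\sqrt{22}}d\,k.\qquad\square
$$

## IV. Entropy of symmetric stable distributions

In this section $Z$ is symmetric $\alpha$-stable in $\mathbb R^n$, with $0<\alpha<2$, and is not supported on a hyperplane. Its characteristic function is at most $e^{-c|\xi|^\alpha}$ for some $c>0$, and it has all moments of order less than $\alpha$. In particular $h(Z)$ is finite.

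For $r>0$, put
$$
Y=rZ+G,\qquad\rho(y)=\mathbf E[G\mid Y=y],\qquad\Gamma(y)=\operatorname{Cov}(G\mid Y=y),
$$
$$
Q(r)=\mathbf E\Gamma(Y)=\mathrm{Id}-\mathbf E\,\rho(Y)\rho(Y)^{\mathsf T}.
$$
The matrix $\Gamma$ is also the posterior covariance of $rZ$, so (6) reads
$$
r\frac d{dr}h(rZ+G)=\operatorname{tr}Q,\qquad rQ'=2\big(Q-\mathbf E\Gamma(Y)^2\big).\tag{11}
$$

**Lemma IV.1.** *For almost every $r>0$,*
$$
rQ'\ge\frac\alpha2\,(Q-Q^2).\tag{12}
$$
*For almost every $r$ at which $Q(r)\le(12d)^{-4d}\mathrm{Id}$, where $d\ge2$ is an integer, one also has*
$$
r\operatorname{tr}Q'\ge\alpha\Big(1-\frac5d\Big)\operatorname{tr}Q.\tag{13}
$$

*Proof.* We begin with a projection argument of the kind used to prove monotonicity of Fisher information [1]. Write $rZ=Z_1+\dots+Z_k$ with i.i.d. terms. Then $Y-Z_k$ is the observation corresponding to $r_k=r(1-1/k)^{1/\alpha}$. Put $\rho=\rho(Y)$ and $\rho_k=\mathbf E[G\mid Y-Z_k]$. Since $\rho=\mathbf E[\rho_k\mid Y]$,
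$$
\begin{aligned}
Q(r)-Q(r_k)&=\mathbf E(\rho-\rho_k)(\rho-\rho_k)^{\mathsf T}\\
&\ge\mathbf E\operatorname{Cov}(\rho\mid G,Z_1,\dots,Z_{k-1})\ \ge\ \frac1k\,\mathbf E\operatorname{Cov}(\rho\mid G).
\end{aligned}
$$
The first inequality holds because $\rho_k$ is a function of the conditioning variables. The second is the Efron–Stein inequality, applied conditionally on $G$ to each linear functional of $\rho$. Since $k(r-r_k)\to r/\alpha$, we obtain
$$
rQ'\ge\alpha\,\mathbf E\operatorname{Cov}(\rho\mid G).\tag{14}
$$
In particular $Q'\ge0$, and (11) gives $\mathbf E\Gamma(Y)^2\le Q$.

For fixed $z$, the map $x\mapsto x-\rho(rz+x)$ has Jacobian $\Gamma(rz+x)\ge0$. It is therefore the gradient of a convex function $\Psi_z$. Both $G-\rho(Y)$ and $\Gamma(Y)$ are square integrable. Normalize $\Psi_z$ to have $\gamma$-mean zero. By the Poincaré inequality, $\Psi=\mathbf E\Psi_Z$ then exists as a Bochner integral in $W^{2,2}(\gamma)$. It is convex, and
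$$
\nabla\Psi(G)=G-\mathbf E[\rho\mid G],\qquad\nabla^2\Psi(G)=\mathbf E[\Gamma(Y)\mid G].
$$
Consequently,
$$
\mathbf E\nabla\Psi=0,\qquad\mathbf E\nabla^2\Psi=Q,\qquad\mathbf E(\nabla^2\Psi)^2\le\mathbf E\Gamma(Y)^2\le Q.\tag{15}
$$

Let $U=\mathbf E\nabla\Psi\nabla\Psi^{\mathsf T}$. Integration by parts shows that $\mathbf E[\rho\mid G]$ has covariance $\mathrm{Id}-2Q+U$, while $\rho$ has covariance $\mathrm{Id}-Q$. Thus (14) becomes
$$
rQ'\ge\alpha\,(Q-U).
$$
Comparing the terms with $j\ge3$ in the two series (7), and using (15), gives $U-Q^2\le\frac12(Q-Q^2)$. This proves (12). Under the smallness assumption, Proposition III.1 gives $\operatorname{tr}U\le\frac5d\operatorname{tr}Q$, which proves (13). $\square$

**Proposition IV.2.** *For $0<q<\alpha$ there is a non-degenerate Gaussian $N$, independent of $Z$, such that*
$$
h(N)\le h(Z)+C_{\alpha,q}\,n,\qquad I(Z;rZ+N)\le\frac nq\,r^q\quad(0<r\le1).
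$$

*Proof.* Choose an integer $d$ with $\alpha(1-5/d)\ge q$, and put $\varepsilon=(12d)^{-4d}$. We first find coordinates in which $Q(1)=\varepsilon\,\mathrm{Id}$.

Let $S$ be positive definite, with eigenvalues $s_i$. By Fourier inversion, the density of $S^{1/2}Z+G$ is at most
$$
(2\pi)^{-n}\int e^{-c|S^{1/2}\xi|^\alpha-|\xi|^2/2}\,d\xi\le C_Z\prod_i\min(1,s_i^{-1/2}).
$$
Hence $\mathcal I(S)\ge\frac12\sum_i\log_+s_i-C_Z'$. The function $\mathcal I(S)-\frac\varepsilon2\log\det S$ therefore tends to infinity when $\max_i|\log s_i|$ does, and it attains its minimum. At a minimizer, (6) gives $\mathbf E\Sigma_S=\varepsilon S^{-1}$.

The assertion to be proved is invariant under linear maps. We may thus replace $Z$ by $S^{1/2}Z$, so that $Q(1)=\varepsilon\,\mathrm{Id}$. We show that $N=G$ works.

For $r\le1$, monotonicity gives $Q(r)\le\varepsilon\,\mathrm{Id}$. By (13), $r^{-q}\operatorname{tr}Q(r)$ is non-decreasing on $(0,1]$, so $\operatorname{tr}Q(r)\le nr^q$ there. Integrating (11) and using (5) gives the bound on the mutual information.

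For $r\ge1$, multiply (12) by $Q^{-1}$ and take traces to get
$$
r\frac d{dr}\log\det Q\ge\frac\alpha2\,(n-\operatorname{tr}Q).
$$
By (5), (11) and the bound $Q\le\mathrm{Id}$,
$$
h(Z+G)-h(Z)=\int_1^\infty(n-\operatorname{tr}Q)\,\frac{dr}r\le\frac{2n}\alpha\log\frac1\varepsilon .
$$
Since $h(G)\le h(Z+G)$, the proof is complete. $\square$

## V. Gaussian comparison for general distributions

We now prove Theorem I.2. A sum of copies of $X$ with suitable random weights is stable. The randomness of the weights adds entropy, but this cost becomes negligible when many independent blocks share the same weights.

*Proof of Theorem I.2.* Put $q'=(2q+p)/3$ and $\alpha=(q+2p)/3$, so that $q<q'<\alpha<p$. Constants $C$ below depend only on $p$ and $q$. By Lemma A.1, $\mathbf E|X|^\alpha<\infty$.

*Step 1: a stable vector.* Let $\tau=(\tau_1,\tau_2,\dots)$ be the arrival times of a Poisson process of rate one. Let $X_i^j,\widetilde X_i^j$ be independent copies of $X$, independent of $\tau$, and put
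$$
Z^j=\sum_{i\ge1}\tau_i^{-1/\alpha}\,(X_i^j-\widetilde X_i^j),\qquad j\ge1 .
$$
LePage's theorem [29, Section 1.4] states the following. If $V_i$ are i.i.d. symmetric vectors with $\mathbf E|V_1|^\alpha<\infty$, then $\sum_i\tau_i^{-1/\alpha}V_i$ converges almost surely and has characteristic function $\exp(-c_\alpha\mathbf E|\langle\xi,V_1\rangle|^\alpha)$, with $c_\alpha>0$. Thus $\mathbf Z=(Z^1,\dots,Z^k)$ is a non-degenerate symmetric $\alpha$-stable vector in $\mathbb R^{nk}$.

Condition on $\tau$ and apply the definition of $\delta_p$ to the partial sums. The lower semicontinuity noted after (3) allows passage to the limit, and gives
$$
h(Z^1\mid\tau)\le h(X)+\delta_p(X)+\frac np\,\mathbf E\log\Big(2\sum_i\tau_i^{-p/\alpha}\Big).
$$
The last expectation is a finite constant, since the sum is a positive stable variable of index $\alpha/p<1$. The conditional entropy is also bounded below, by $h(X)-\frac n\alpha\mathbf E\log\tau_1$.

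Given $\tau$, the $Z^j$ are i.i.d. The sequence $Z^2,Z^3,\dots$ determines their conditional law almost surely. Hence
$$
I(Z^1;Z^2,\dots,Z^j)\uparrow I(Z^1;Z^2,Z^3,\dots)=I(Z^1;\tau).
$$
By exchangeability and the chain rule, $\frac1kh(\mathbf Z)\to h(Z^1\mid\tau)$. Fix $k$ so large that $\frac1kh(\mathbf Z)\le h(Z^1\mid\tau)+n$. Proposition IV.2, with exponent $q'$, provides a Gaussian $\mathbf N=(N^1,\dots,N^k)$ such that
$$
h(\mathbf N)\le k\big(h(X)+\delta_p(X)+Cn\big),\qquad I(\mathbf Z;r\mathbf Z+\mathbf N)\le Cnk\,r^{q'}\quad(r\le1).\tag{16}
$$

*Step 2: back to $X$.* Put $\mathbf X=(X_1^1,\dots,X_1^k)$. Conditioning on $\tau$ and on all the other summands reduces entropy. Since mutual information increases with the signal strength,
$$
\begin{aligned}
I(\mathbf Z;r\mathbf Z+\mathbf N)&\ge h(r\tau_1^{-1/\alpha}\mathbf X+\mathbf N\mid\tau_1)-h(\mathbf N)\\
&\ge\mathbf P(\tau_1\le1)\,I(\mathbf X;r\mathbf X+\mathbf N).
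\end{aligned}
$$

Let $N_j=N^j-\mathbf E[N^j\mid N^1,\dots,N^{j-1}]$. These are Gaussian vectors in $\mathbb R^n$, and $h(\mathbf N)=\sum_jh(N_j)$. Expand $h(r\mathbf X+\mathbf N)$ by the chain rule, and condition each block on the earlier blocks of both $\mathbf X$ and $\mathbf N$. This gives $h(r\mathbf X+\mathbf N)\ge\sum_jh(rX+N_j)$. With $I_j(r)=I(X;rX+N_j)$, we conclude that
$$
\sum_{j=1}^kI_j(r)\le Cnk\,r^{q'}\qquad(0<r\le1).
$$

*Step 3: the choice of a block.* Define
$$
b_j=\frac1n\sum_{l\ge0}2^{(l+1)q}\,I_j(2^{-l}).
$$
Since $I_j$ is non-decreasing, $I_j(r)\le nb_jr^q$ for $r\le1$. Since $q'>q$, we have $\sum_jb_j\le Ck$. Together with (16), this shows that some $j$ satisfies
$$
h(N_j)+\frac nq\,b_j\le h(X)+\delta_p(X)+Cn .
$$
The vector $N=(1+b_j)^{1/q}N_j$ satisfies (1) and (2). $\square$

## VI. The entropic distance from log-concavity

The restriction $p>1$ enters only through the next lemma. Its proof is a mutual-information form of Dudley's chaining. See [2] for that method, and [18], [33] for related bounds in terms of integrated estimation errors.

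**Lemma VI.1.** *Let $q>1$. Suppose that $\mathbf E|X|^q<\infty$, and that (1) holds with a standard Gaussian $N$. Then every coupling of $X$ with a standard Gaussian $G$ satisfies*
$$
\mathbf E\langle X,G\rangle\le\Big(2+\frac4{1-2^{1-q}}\Big)n .
$$

*Proof.* Let $(B_t)$ be a Brownian motion independent of $(X,G)$. For $j\ge0$, put
$$
Y_j=X+B_{4^j},\qquad\mathcal F_j=\sigma(Y_j,Y_{j+1},\dots),\qquad m_j=\mathbf E[X\mid\mathcal F_j],\qquad g_j=\mathbf E[G\mid\mathcal F_j].
$$
By data processing and (1),
$$
I(G;\mathcal F_j)\le I(X;\mathcal F_j)=I(X;Y_j)\le n2^{-jq}.
$$
A law with mean $a$ has relative entropy at least $|a|^2/2$ from $\gamma$. Also, (6) and the monotonicity of the estimation error give $t\operatorname{tr}\mathbf E\Sigma_{t\,\mathrm{Id}}\le2\mathcal I(t\,\mathrm{Id})$. These two facts yield
$$
\mathbf E|g_j|^2\le2n\,2^{-jq},\qquad\mathbf E|X-m_j|^2\le2n\,4^j2^{-jq}.
$$
Since $m_j-m_{j+1}=\mathbf E[X-m_{j+1}\mid\mathcal F_j]$, the Cauchy–Schwarz inequality gives
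$$
\mathbf E\langle m_j-m_{j+1},G\rangle=\mathbf E\langle X-m_{j+1},g_j\rangle\le4n\,2^{j(1-q)}.
$$
Likewise $\mathbf E\langle X-m_0,G\rangle\le2n$. Finally, $g_j$ tends to zero in $L^2$ and is bounded in every $L^s$ with $s<\infty$. Thus $\mathbf E\langle m_j,G\rangle=\mathbf E\langle X,g_j\rangle\to0$ by Hölder's inequality. Summing over $j$ proves the lemma. $\square$

*Proof of the upper bound in Theorem I.1.* Assume that $\delta_p(X)<\infty$, and apply Theorem I.2 with $q=(1+p)/2$. After a linear change of variables, $N$ is standard. Hence
$$
h(G)\le h(X)+\delta_p(X)+C_pn .\tag{17}
$$
By Lemma A.1, $\mathbf E|X|^q<\infty$. Kantorovich duality [32, Theorem 5.10] therefore applies to the cost $-\langle x,y\rangle$. It gives
$$
\sup_{\text{couplings}}\mathbf E\langle X,G\rangle=\inf_V\big[\mathbf EV(X)+\mathbf EV^*(G)\big].
$$
Here $V^*$ is the Legendre transform, and $V$ ranges over lower semicontinuous convex functions for which both terms are finite. By Lemma VI.1, we may choose $V$ so that the sum is at most $C_p'n$.

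The dual form [7] of Talagrand's transportation inequality [31] states that, for $\gamma$-integrable $\varphi$,
$$
\int\exp\Big(\inf_y\big[\varphi(y)+\tfrac12|x-y|^2\big]\Big)\,d\gamma(x)\le\exp\int\varphi\,d\gamma .
$$
Taking $\varphi(y)=V^*(y)-|y|^2/2$ gives
$$
\log\int e^{-V}\le\mathbf EV^*(G)+h(G)-n .
$$
The integral is positive, because $V(X)$ is finite almost surely and $X$ has a density. So $g=e^{-V}/\int e^{-V}$ is a log-concave density, and
$$
D(f\|g)=\mathbf EV(X)+\log\int e^{-V}-h(X)\le C_p'n+h(G)-h(X).
$$
Now use (17). $\square$

## VII. Applications

### A. Stable distributions

The following lemma, together with Theorem I.1, proves Corollary I.3. No symmetry is assumed.

**Lemma VII.1.** *If $X$ is non-degenerate and $\alpha$-stable, $0<\alpha\le2$, then $\delta_\alpha(X)\le\frac{2n}\alpha\log2$.*

*Proof.* Let $\sum|a_i|^\alpha=1$. Grouping the weights by sign shows that $\sum a_iX_i$ is distributed as a translate of $sX_1-tX_2$, with $0\le s,t\le1$. Adding further independent stable terms turns this into a translate of $X_1-X_2$. The entropic Ruzsa triangle inequality [21] now gives
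$$
h\Big(\sum a_iX_i\Big)\le h(X_1-X_2)\le2h(X_1+X_2)-h(X)=h(X)+\frac{2n}\alpha\log2.\qquad\square
$$

For $\alpha\le1$ the first moment is infinite, so $D_{\rm lc}(X)=\infty$. The range of $\alpha$ in Corollary I.3 is therefore exact.

*Remark VII.2.* Exact convexity fails for every $\alpha<2$. Let $\xi_k$ be i.i.d. symmetric $\alpha$-stable variables. As $t\to\infty$, the density of $(\xi_1,\xi_2)$ has order $t^{-1-\alpha}$ at $(t,0)$ and $(0,t)$, but order $t^{-2-2\alpha}$ at their midpoint. It is not quasi-concave, so this law is not a convex measure. Linear images of convex measures are convex. Hence the strictly stable law of $\sum_k2^{-k}\xi_ke_k$ in $\ell^2$ contradicts the Hilbert space assertion conjectured in [5].

### B. A reverse entropy power inequality

**Corollary VII.3.** *Let $0<q<p\le2$. Let $W_1,\dots,W_m$ be independent random vectors in $\mathbb R^n$ with finite entropies and $\delta_p(W_i)\le Kn$. There are volume-preserving linear maps $u_i$, each determined by $p$, $q$ and the law of $W_i$, such that*
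$$
\exp\Big(\frac qn\,h\Big(\sum_iu_iW_i\Big)\Big)\le C_{p,q}\,e^{qK}\sum_i\exp\Big(\frac qn\,h(W_i)\Big).
$$

*Proof.* Take the Gaussian supplied by Theorem I.2 for $W_i$, centered, and choose $u_i$ mapping it to $\sigma_iG$ for some $\sigma_i>0$. Put $\sigma^q=\sum_i\sigma_i^q$. By (4) and (1),
$$
h\Big(\sum_iu_iW_i\Big)\le h(\sigma G)+n\sum_i(\sigma_i/\sigma)^q=h(\sigma G)+n .
$$
It remains to bound each $\sigma_i$ by (2). $\square$

By Lemma VII.1, this applies to arbitrary non-degenerate $\alpha$-stable vectors with any $q<\alpha$, and the constant depends only on $\alpha$ and $q$. Identically distributed summands show that no exponent $q>\alpha$ is possible. For log-concave vectors, the lower bound of Theorem I.1 allows $p=1$ and $K=\log4$. The case $m=2$ then recovers the log-concave reverse entropy power inequality of [6].

## VIII. Discussion

The quantity $h(X)+D_{\rm lc}(X)$ is the least expected logarithmic loss attainable by a log-concave model, the quantity minimized by the log-concave projection of [14]. Theorem I.1 bounds this loss on both sides by entropies of sums, with errors that are constant per coordinate.

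The results also belong to the inverse theory of sumsets, which includes the polynomial Freiman–Ruzsa theorem in characteristic two [16]. The closest statement there known to us is that of Cohen and Zakharov [8], refined in [13]: over $\mathbb F_2$, entropy is almost additive modulo a subspace of controlled dimension. Inequality (13) expresses a similar principle in Euclidean space, with Gaussian noise in place of the subspace. Its nearly optimal coefficient is what allows Theorem I.1 to reach every $p>1$.

The two bounds in Theorem I.1 do not meet, so it is not an exact formula for $D_{\rm lc}$. The Cauchy example shows that $\delta_1$ cannot provide one. We do not know the optimal growth of $C_p$ as $p\downarrow1$. Nor do we know how far a vector with $\delta_1(X)=O(n)$ can be from the larger class of convex measures, which permits heavy tails.

## Appendix: Moments

**Lemma A.1.** *If $h(X)$ and $\delta_p(X)$ are finite, then $\mathbf E|X|^\alpha<\infty$ for every $0<\alpha<p$.*

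*Proof.* Constants here may depend on the law of $X$. Let $W_m=m^{-1/p}(X_1+\dots+X_m)$, independent of $X$. By (3) and the definition of $\delta_p$,
$$
I(W_m;X+W_m)\le\delta_p(X)+\frac np\log2 .
$$
Choose $L$ such that the event $A=\{|X|\le L,\ f(X)\le L\}$ has probability at least $1/2$. Revealing its indicator adds at most $\log2$ to this mutual information. Hence $h(X+W_m\mid A)$ is bounded above, uniformly in $m$. Given $A$, the density of $X+W_m$ is at most $2L\sup_y\mathbf P(|W_m-y|\le L)$. This supremum is therefore bounded below by some $c>0$.

Let $\xi$ be a coordinate of $X$, and put $\mathcal Q(\xi,\lambda)=\sup_x\mathbf P(x\le\xi\le x+\lambda)$. The Kolmogorov–Rogozin inequality [28] states that, for i.i.d. copies of $\xi$,
$$
\mathcal Q(\xi_1+\dots+\xi_m,\lambda)\le C\big[m(1-\mathcal Q(\xi,\lambda))\big]^{-1/2}.
$$
With $\lambda=2Lm^{1/p}$, the left side is at least $c$, so $1-\mathcal Q(\xi,\lambda)\le C'/m$. An interval of probability greater than $1/2$ contains every median $\mu$ of $\xi$. Thus $\mathbf P(|\xi-\mu|>2Lm^{1/p})\le C'/m$ for all large $m$, which proves the lemma. $\square$
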